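\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e_1}
\newcommand{\cD}{\overline D}
\newcommand{\pD}{\partial D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
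\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\fL}{\mathfrak L}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}}

\title{\bf Fractional diffusion without convexity:\\ a sharp criterion for convergence to reflected stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A particle crosses a bounded domain by straight flights. Its velocity is redrawn from a heavy-tailed law at a high rate, and from a second law at each contact with the wall. B\'ethencourt and Fournier proved that its position approaches a reflected isotropic $\alpha$-stable process when the domain is $C^3$ and strongly convex, under either of two sufficient conditions on the second law. We prove this in every bounded $C^{1,\gamma}$ open set, for every isotropic equilibrium in the stable domain of attraction, and we replace the two conditions by one that is necessary and sufficient. It includes the critical tail exponent $\alpha/2$. The limits are Feller processes, and we determine the exact domain of their generators by solving a fractional Neumann problem with Riesz potentials carried by the boundary. When $\alpha<1$, we also obtain uniqueness in law for the stochastic differential equation whose jumps are cut at the wall.\\[4pt]
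\emph{Keywords:} Kinetic scattering equation, Reflected stable processes, Fractional Neumann condition, Layer potentials, Regular variation.\\[4pt]
\emph{MSC2020:} 60F17, 60J35, 60J50, 60G52, 35R11.
\end{abstract}

\section{Introduction}

This paper is about the long-time motion of a heavy-tailed \emph{scattering process} in a bounded open set $D\subset\R^d$, $d\ge2$, with diffusive reflection at the wall. Away from $\pD$, the limiting motion is an isotropic $\alpha$-stable process, $\alpha\in(0,2)$. A jump is interrupted at the first point where its line segment meets $\pD$. The way the limit returns to $D$ is governed by a parameter $\beta\in(0,\alpha/2]$. We construct these limits without any convexity, and we decide exactly when the scattering process converges.

\subsection{Fractional diffusion limit of kinetic equations}

In the whole space, linear Boltzmann equations with heavy-tailed equilibria lead to fractional heat equations, see Mellet, Mischler and Mouhot \cite{MMM}. Cesbron, Mellet and Puel \cite{CMP1,CMP2} introduced diffusive boundary conditions in this problem. They treated the half-space, along subsequences, and the interval, with $\alpha>1$ and a wall law corresponding to $\beta=\alpha-1$.

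The closest work to ours, and to our knowledge the most general one, is that of B\'ethencourt and Fournier \cite{BF}. They assume that $D$ is $C^3$ and strongly convex, that the equilibrium has a density equivalent to $c|v|^{-d-\alpha}$, and that the wall law is isotropic. They construct Feller processes $R^*$ and $R^{(\beta)}$, $\beta<\alpha/2$, by gluing excursions. They show that the position converges to $R^*$ if the wall law has a moment of order $\alpha/2$, and to $R^{(\beta)}$ if its density is equivalent to $c|v|^{-d-\beta}$. Their introduction leaves open the case of arbitrary smooth domains, the critical exponent $\beta=\alpha/2$, slowly varying corrections to both tails, and uniqueness for a natural S.D.E. when $\alpha<1$.

We answer these four questions. Let $U$ and $W$ be the velocities drawn in the bulk and at the wall, and let $\bar F(r)=\PP(|U|>r)$ be regularly varying with index $-\alpha$. Our main result, Theorem \ref{main}, says that in any bounded $C^{1,\gamma}$ open set the position converges in law \emph{if and only if}
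\begin{equation}\label{M}
M(r)=\E\big[\bar F(|W|\wedge r)^{-1/2}\big]
\end{equation}
is regularly varying at infinity with index in $[0,\alpha/2)$.

\subsection{Other works on reflected processes}

Barles, Chasseigne, Georgelin and Jakobsen \cite{BCGJ} study jumps stopped at the wall, in a half-space, by viscosity methods. Censored stable processes \cite{BBC} follow a different rule: forbidden jumps are suppressed. For one-dimensional walks with finite variance, heavy-tailed restarts are known to produce a reflection by jumps, see Iksanov, Pilipenko and Povar \cite{IPP} and the survey \cite{Pi}.

\subsection{Main ideas of the construction}

The construction in \cite{BF} rests on a Lipschitz estimate for exit points, and the geometric inequality behind it can fail without strong convexity. We never compare excursions issued from two different points. We compare the domain with its tangent half-space at one point, and only in the mean.

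Following Sato and Ueno \cite{SU}, we reduce the resolvent equation to an equation on $\pD$. The boundary operator turns out to be a $(d-1)$-dimensional fractional Laplacian of order $\beta<1$, up to terms of lower order. We look for the boundary values in the form $\int_{\pD}|x-w|^{\beta-d+1}h(w)\,dw$, and get a Fredholm equation for $h$. This imitates the classical solution of the Neumann problem by single layer potentials \cite{Mi}.

\subsection{Main ideas of the anomalous diffusion limit}

We use perturbed test functions, in the sense of \cite{EK}. They are chosen to solve the discrete equation exactly in $D$, so that only the boundary condition has to be checked. For this we use barriers built from the ladder renewal function, an idea familiar for L\'evy processes \cite{BGR}. No limit theorem for conditioned walks is needed. From \cite{BF} we borrow the reduction to a Markov jump process and the idea of proving tightness by counting excursions. For the converse, we read the wall law on the jumps of the limit.

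\subsection{Last comments}

The criterion is optimal as far as the law of $|W|$ is concerned. We do not claim that the regularity of $\pD$ is optimal: boundaries that are only $C^1$, and domains with corners, are not covered. For the Laplacian, the $C^1$ case already requires an $L^p$ theory of layer potentials \cite{FJR}.

\subsection{Plan of the paper}

The results are stated in Section \ref{s:res}. Sections \ref{s:pre} and \ref{s:bd} describe the stopped processes near the wall, and Section \ref{s:neu} solves the Neumann problem. Convergence is proved in Section \ref{s:cv}, its converse in Section \ref{s:nec}, and the S.D.E. is treated in Section \ref{s:sde}.

\section{Main results}\label{s:res}

\subsection{Notation}

We set $s=\alpha/2$ and $n=d-1$. We write $y=(y_1,y')\in\R\times\R^n$, $\HH=\{y_1>0\}$ and $B_r=\{|y|<r\}$. The supremum norm is $\|\cdot\|$, and $\|\cdot\|_\theta$, $[\cdot]_\theta$ are the norm and seminorm of $C^\theta$. Path space carries Skorokhod's $J_1$ or (strong) $M_1$ topology \cite{Wh}.

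\begin{assumption}\label{aD}
The set $D$ is non-empty, open and bounded, with a $C^{1,\gamma}$ boundary for some $\gamma>0$.
\end{assumption}

This is assumed throughout, and we take $\gamma<1-s$. Let $\delta(y)=d(y,\pD)$ and let $\bn_x$ be the inward unit normal. An attempted jump $h$ from $y\in\cD$ ends at
\[
\Lambda(y,h)=y+\big(1\wedge\inf\{t>0:y+th\notin D\}\big)h .
\]
A jump may thus be cut even if $y+h\in D$.

\smallskip\noindent{\bf Directions.} We fix a random unit vector $\Theta\in\HH$. We assume that it has a bounded density on the sphere, and that its law is invariant under the linear isometries fixing $\be$. For $x\in\pD$, let $\Theta_x=A\Theta$, where $A$ is any linear isometry with $A\be=\bn_x$. For $r\in(0,\infty]$, set
\[
J_ru(x)=\E[u(\Lambda(x,r\Theta_x))]-u(x),
\]
where $r=\infty$ means a flight until the next contact with $\pD$.

\smallskip\noindent{\bf The stopped process.} Under $\PP_y$, $Z$ is the isotropic stable process issued from $y$, with L\'evy measure $j_0(dh)=|h|^{-d-\alpha}dh$. For $y\in D$, let
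\[
\tau=\inf\{t\ge0:[Z_{t-},Z_t]\not\subset D\},\qquad Y=\Lambda(Z_{\tau-},\Delta Z_\tau)\in\pD .
\]
For $y\in\pD$, let $\tau=0$ and $Y=y$. Put $\hat Z_t=Z_t$ if $t<\tau$, and $\hat Z_t=Y$ otherwise. For $f\in C(\cD)$, $g\in C(\pD)$ and $\lambda\geq0$, define
\[
\cU_\lambda[f,g](y)=\E_y\Big[\int_0^\tau e^{-\lambda t}f(Z_t)dt+e^{-\lambda\tau}g(Y)\Big],\qquad \cG f=\cU_0[f,0],\qquad \cH g=\cU_0[0,g].
\]

\subsection{The reflected stable processes}

For $u,v\in C(\cD)$, we write $\cL u=v$ when $u=\cH u-\cG v$. Equivalently, $u(\hat Z_t)-\int_0^{t\wedge\tau}v(Z_{t'})dt'$ is a martingale under every $\PP_y$. This determines $v$. It is the probabilistic meaning of
\[
\cL u(y)=\int_{\R^d}\big[u(\Lambda(y,h))-u(y)-h\cdot\nabla u(y)\1_{\{|h|<1\}}\big]j_0(dh),\qquad y\in D.
\]
By the martingale property, $\lambda u-\cL u=f$ if and only if $u=\cU_\lambda[f,u|_{\pD}]$.

\begin{definition}
For $x\in\pD$ and small $b>0$, let
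\[
\cN^b_\beta u(x)=\int_b^\infty J_ru(x)\frac{dr}{r^{1+\beta}}\quad\text{if }\beta\in(0,s),\qquad
\cN^b_su(x)=\frac{u(x+b\bn_x)-u(x)}{b^s}.
\]
We write $\cN_\beta u=\lim_{b\to0}\cN^b_\beta u$ when the limit exists uniformly on $\pD$. The set $\Dom_\beta$ consists of all $u\in C(\cD)$ such that $\cL u$ exists in $C(\cD)$ and $\cN_\beta u=0$.
\end{definition}

\begin{theorem}\label{gen}
For each $\beta\in(0,\alpha/2]$, $(\cL,\Dom_\beta)$ is the generator of a conservative Feller process on $\cD$. In particular, its martingale problem has a unique solution $\QQ^\beta_x$ for each $x\in\cD$. This process spends zero Lebesgue time on $\pD$.
\end{theorem}

The law $\QQ^\beta_x$ involves $\Theta$ only when $\beta<\alpha/2$.

\begin{theorem}\label{sde}
Let $\alpha<1$ and $x\in\cD$. With $N$ a Poisson measure of intensity $dt\,j_0(dh)$, the equation
\begin{equation}\label{eqsde}
R_t=x+\int_0^t\int_{\R^d}[\Lambda(R_{t'-},h)-R_{t'-}]N(dt',dh)
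\end{equation}
has a $\cD$-valued weak solution, and every such solution has law $\QQ_x^{\alpha/2}$.
\end{theorem}

\subsection{The scattering process}

\begin{assumption}\label{aF}
The random vector $U\ne0$ is isotropic and $\bar F(r)=\PP(|U|>r)$ is regularly varying with index $-\alpha$. We have $W=|W|\Theta$, where the speed $|W|\in(0,\infty)$ is independent of $\Theta$ and has an arbitrary law.
\end{assumption}

This is also assumed from now on. For isotropic $U$, the condition on $\bar F$ is the classical characterization of the stable domain of attraction. Choose $a_\e\to0$ such that
\[
\Gamma(1+\alpha)\bar F(1/a_\e)\sim\e\, j_0(B_1^c)\qquad\text{as }\e\to0.
\]
An initial condition is a pair $(x,v)$ with $x\in D$, or with $x\in\pD$ and $v\cdot\bn_x>0$. A particle in state $v$ moves with velocity $\e^{-1}a_\e v$. At rate $\e^{-1}$, $v$ is replaced by an independent copy of $U$. On reaching a point $y\in\pD$, it is replaced by an independent copy of $|W|\Theta_y$. Each new flight lasts at least a fixed time with a probability bounded below, so these events do not accumulate. We call $X^\e_t$ the position at time $t$.

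\begin{theorem}\label{main}
Grant Assumptions \ref{aD} and \ref{aF}, and define $M$ by \eqref{M}.

(i) Suppose that $M$ is regularly varying with index $\alpha/2-\beta$, for some $\beta\in(0,\alpha/2]$. Then for every initial condition $(x,v)$, $X^\e$ converges in law to $\QQ_x^\beta$ for the $M_1$-topology as $\e\to0$.

(ii) Conversely, suppose that for one initial condition, $X^\e$ converges in law for the $M_1$-topology. Then $M$ is regularly varying with index $\alpha/2-\beta$, for some $\beta\in(0,\alpha/2]$.
\end{theorem}

A Feller process has no fixed jump time, so in case (i) the law of $X^\e_t$ converges for every $t$.

\begin{remark}
(a) If $\PP(|W|>r)$ is regularly varying with index $-\beta'<0$, Karamata's theorem \cite[Section 1.6]{BGT} shows that (i) applies with $\beta=\min(\beta',\alpha/2)$. This includes the critical case $\beta'=\alpha/2$, with any slowly varying factors.

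(b) If $\bar F(r)\sim cr^{-\alpha}$ and $\E|W|^{\alpha/2}<\infty$, then $M$ has a finite limit and (i) applies with $\beta=\alpha/2$.

(c) Hence Theorem \ref{main} contains the convergence theorem of \cite{BF}, where $\Theta$ is uniform and $a_\e=\e^{1/\alpha}$. By uniqueness of limits, under the assumptions of \cite{BF}, $\QQ^{\alpha/2}_x$ and $\QQ^\beta_x$ are the laws of $R^*$ and $R^{(\beta)}$.

(d) The wall law of \cite{CMP1} has a density proportional to $v_1$ times that of $U$, with $\alpha>1$. It is covered, with $\beta=\alpha-1$ and the cosine law for $\Theta$.
\end{remark}

\section{Preliminaries: the stopped processes}\label{s:pre}

Constants $c,C>0$ may change from line to line. They never depend on $\e$ or on the boundary point.

\subsection{Local geometry}

A \emph{frame} at $x\in\pD$ is a system of orthonormal coordinates in which $x=0$ and $\bn_x=\be$. There are $r_0\in(0,1)$ and $K$ with the following properties, in every frame. In the cylinder $\{|y_1|<r_0,|y'|<r_0\}$, $D$ is given by $y_1>\psi(y')$, where $\psi(0)=0$ and $|\nabla\psi(p)|\le K|p|^\gamma\wedge\frac12$. Moreover $K^{-1/\gamma}\le r_0/4$, so that
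\[
\Omega^-:=\{y_1>K|y|^{1+\gamma}\}\subset D\cap B_{r_0/4},\qquad D\subset\Omega^+:=\{y_1>-K|y|^{1+\gamma}\}.
\]
The set $\Omega^-$ is convex. With $\Sigma=\{|y_1|\le K|y|^{1+\gamma}\}$, we have
\begin{equation}\label{geo}
(\cD\cup\overline\HH)\setminus\Omega^-\subset\Sigma,\qquad \delta(y)\le|y_1|+K|y|^{1+\gamma}\quad\text{for }y\in\cD .
\end{equation}
For a path $Z$, let $\sigma$, $\tilde\tau$, $\zeta$ and $T_r$ be the exit times from $\Omega^-$, $\HH$, $\Omega^+$ and $B_r$. We write $Z^1$ for the first coordinate.

Call a direction \emph{regular} at $y\in\cD$ if the open half-line it defines is nowhere tangent to $\pD$. By Sard's theorem, applied to $w\mapsto(w-y)/|w-y|$ on $\pD\setminus\{y\}$, almost every direction is regular. A regular half-line crosses $\pD$ transversally. Hence $\Lambda$ is continuous at $(y,h)$ when $y\in D$ and $h/|h|$ is regular. The same holds for inward regular directions when $y$ varies in $\pD$, because the beginning of the segment lies in $\Omega^-$. In particular, for $u\in C(\cD)$, the map $(x,r)\mapsto J_ru(x)$ is continuous on $\pD\times(0,\infty]$.

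\subsection{Some known facts}

Let $E\sim\mathrm{Exp}(1)$ be independent of $(U,W)$ and let $\xi=EU$. This vector has a density, and $\PP(|\xi|>r)\sim\Gamma(1+\alpha)\bar F(r)$. Under $\PP^\e_y$, let $Z$ be the compound Poisson process issued from $y$ with L\'evy measure $j_\e=\e^{-1}\mathrm{Law}(a_\e\xi)$. It converges for $J_1$ to the stable process. We define $\tau,Y,\hat Z,\cU^\e_\lambda,\cG_\e,\cH_\e$ as above. The index $\e=0$ refers to the stable process, with $a_0=0$. All the estimates below are uniform in $\e\in[0,\e_0]$, for a small $\e_0$.

Let $V$ be the ladder height renewal function of the symmetric walk with steps $\xi_1$, with $V(0)=1$ and $V=0$ on $(-\infty,0)$. It is nondecreasing, and subadditive on $\R_+$. We use three classical properties.
\begin{itemize}
\item $\E V(t+\xi_1)=V(t)$ for $t\ge0$, see \cite{BD}.
\item $V(r)\sim c\bar F(r)^{-1/2}$ as $r\to\infty$, see \cite[Section 2.2]{VW}.
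\item From $t\geq0$, the mean number of visits to $[0,r]$ before entering $(-\infty,0)$ is at most $V(t)V(r)$. Indeed, the Green measure of the half-line is a convolution of two ladder renewal measures \cite[Section 19]{Sp}.
\end{itemize}
The first and third have the same form for the stable process, with $V_0(t)=t_+^s$, see \cite{Si} and \cite[Theorem VI.20]{Be}.

Set $V_\e(t)=V(t/a_\e)/V(1/a_\e)$. Then $V_\e\to V_0$ locally uniformly, $V_\e(0)\asymp\e^{1/2}$ and $V_\e(a_\e)\le CV_\e(0)$. Potter's bounds give, for $0<t\le r$ and $\eta>0$,
\begin{equation}\label{pot}
V_\e(t)\le CV_\e(0)+C(t/r)^{s/2}V_\e(r),\qquad V_\e(r)\le C_\eta(r/t)^{s+\eta}V_\e(t).
\end{equation}
The term $V_\e(0)$ can be dropped if $t\ge a_\e$. The three properties and Karamata's theorem give, for $y\in\HH$ and $r>0$,
\begin{gather}
V_\e(Z^1_{t\wedge\tilde\tau})\text{ is a $\PP^\e_y$-martingale},\qquad
\E^\e_y\int_0^{\tilde\tau}\1_{\{Z^1_t\le r\}}dt\le CV_\e(y_1)V_\e(r),\label{half}\\
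\int(1\wedge|h|^2/r^2)\,j_\e(dh)\le CV_\e(r)^{-2}.\label{levy}
\end{gather}

We also need two results of Bogdan \cite{Bo} on the stable process. First, it a.s. does not land on $\partial O$ when it leaves a Lipschitz open set $O$. By quasi-left-continuity,
\begin{equation}\label{creep}
\text{before leaving $O$, $Z$ a.s. stays at a positive distance from $O^c$.}
\end{equation}
In particular, $\sigma\le\tau\wedge\tilde\tau$ a.s. when $Z_0\in\Omega^-$, by convexity. Also $\tau\vee\tilde\tau\le\zeta$. Both facts are clear for $\e>0$.

Second, the boundary Harnack principle holds with a rate. Let $h\ge0$ vanish outside $\HH$ and satisfy $h(y)=\E_y[h(Z_{T_r\wedge\tilde\tau})]<\infty$ on $\HH\cap B_r$. Then, for some $\kappa_0>0$ depending only on $d$ and $\alpha$, there is $\ell\asymp r^{-s}h(r\be/4)$ such that
\begin{equation}\label{bhp}
|h(y)-\ell y_1^s|\le C\ell(|y|/r)^{\kappa_0}y_1^s\qquad\text{on }\HH\cap B_{r/2}.
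\end{equation}

\subsection{Exit estimates}

\begin{lemma}\label{exit}
For each $r_*>0$, there is $C$ such that for $z\in\Omega^+$ and $0<r\le r_*$,
\[
\PP^\e_z(T_r\le\zeta)\le CV_\e(|z|)/V_\e(r),\qquad \E^\e_z[T_r\wedge\zeta]\le CV_\e(|z|)V_\e(r).
\]
\end{lemma}

\begin{proof}
We may assume that $r>|z|$. Let $t_k=2^k(|z|\vee a_\e)$ and $b_k=Kt_k^{1+\gamma}$. Only the indices with $t_k\le2(r_*\vee1)$ matter. Let $T^0=0$, $T^k=T_{t_k}$ for $k\ge1$, and
\[
p_k=\PP^\e_z(T^k\le\zeta),\quad e_k=\E^\e_z[T^k\wedge\zeta],\quad A_k=\E^\e_z[V_\e(Z^1_{T^k}+b_{k+1});T^k<\zeta].
\]
Put $A^*_k=\max(V_\e(t_0),A_0,\dots,A_k)$, so that $A_0^*\le CV_\e(|z|)$.

During $[T^k,T^{k+1}\wedge\zeta)$, we have $0<Z^1+b_{k+1}\le Ct_k$. We apply \eqref{half} at time $T^k$ in the half-space $\{y_1>-b_{k+1}\}$, and get
\[
e_{k+1}-e_k\le CA_kV_\e(t_k),\qquad \E^\e_z[V_\e(Z^1_{T^{k+1}}+b_{k+1});T^{k+1}<\zeta]\le A_k .
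\]
By \eqref{pot}, the first bound sums to $e_{k+1}\le CA_k^*V_\e(t_k)$. Apply Dynkin's formula to $\chi(\cdot/t_k)$, where $\chi\geq0$ is smooth, vanishes on $B_1$ and equals $1$ outside $B_2$. By symmetry of $j_\e$ and \eqref{levy},
\[
p_{k+1}\le Ce_{k+1}V_\e(t_k)^{-2}\le CA^*_k/V_\e(t_k).
\]
By the second bound and subadditivity, $A_{k+1}\le A_k+V_\e(b_{k+2})p_{k+1}$. With \eqref{pot}, this gives
\[
A^*_{k+1}\le A^*_k\big(1+C2^{-ks/2}+Ct_k^{\gamma s/2}\big).
\]
The product of these factors is bounded, so $A_k^*\le CV_\e(|z|)$. This proves the claim for $r=t_k$, $k\geq1$. The general case follows by monotonicity and the doubling property of $V_\e$.
\end{proof}

Let $x\in\pD$ and $y\in D$. In a frame at $x$, $\sup_t|\hat Z_t|>r$ implies $T_r\le\zeta$. We take $r_*>\mathrm{diam}\,D$ and integrate in $r$, using \eqref{pot}. For all $y\in\cD$, we get
\begin{align}
\E^\e_y\tau+\E^\e_y\sup_t|\hat Z_t-x|^\theta&\le C_\theta V_\e(|y-x|)&&\text{if }\theta\in(s,1],\label{hol1}\\
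\E_y\tau+\E_y|Y-x|^\theta&\le C_\theta|y-x|^\theta&&\text{if }\theta\in(0,s).\label{hol2}
\end{align}
By scaling, $\PP_z(T_r\le\tilde\tau)\le C(|z|/r)^s$ for all $r>0$. So the bound on $Y$ in \eqref{hol2} also holds with $\HH$ in place of $D$.

\begin{lemma}\label{stab}
For $\lambda\geq0$, $f\in C(\cD)$ and $g\in C(\pD)$, the function $\cU_\lambda[f,g]$ is continuous on $\cD$, and $\cU^\e_\lambda[f,g]\to\cU_\lambda[f,g]$ uniformly as $\e\to0$.
\end{lemma}

\begin{proof}
It suffices to show that $\cU_\lambda^{\e_k}[f,g](y_k)\to\cU_\lambda[f,g](y)$ whenever $0\le\e_k\to0$ and $y_k\to y$. For $y\in\pD$, this follows from \eqref{hol1}.

Let $y\in D$. We may assume that the paths converge a.s. for $J_1$. By \eqref{creep}, the segments $[Z_{t-},Z_t]$, $t<\tau$, of the limit path lie in a compact subset of $D$. By the compensation formula, the jump at time $\tau$ a.s. has a regular direction and does not end on $\pD$. So it crosses $\pD$ transversally at its first contact. These properties are stable under small perturbations, whence $\tau$, $Y$ and the integral converge a.s. Finally, $\sup_z\E^\e_z\tau^2\le2(\sup_z\E^\e_z\tau)^2\le C$ gives uniform integrability.
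\end{proof}

\section{A crucial expansion at the boundary}\label{s:bd}

Let $u_\e=\cH_\e g+\cG_\e f$ with $\|g\|_{s(1+\gamma)}+\|f\|\le1$. We work in a frame at $x\in\pD$, and set $w_\e=u_\e-g(x)$ and $\kappa_1=\gamma s/2$. Applying \eqref{hol1} at the boundary point closest to $y$, we find
\begin{equation}\label{wb}
|w_\e(y)|\le C|y|^{s(1+\gamma)}+CV_\e(\delta(y))\1_D(y),\qquad y\in\cD.
\end{equation}

Let $a_\e\le r\le1$ and $z\in\Omega^-\cap B_r$. Define
\[
\sigma_r=\sigma\wedge T_r,\qquad\rho=\sup_{t\le\sigma_r}|Z_t|,\qquad O_r=\{Z_{\sigma_r}\notin\Omega^-\}.
\]
We have, for all $t>0$,
\begin{equation}\label{tail}
\PP^\e_z(\rho\ge t)\le C\frac{V_\e(|z|)}{V_\e(t)}\min\Big(1,\frac{V_\e(r)}{V_\e(t)}\Big).
\end{equation}
For $t\le2r$, this is Lemma \ref{exit}. For $t>2r$, a jump of size at least $t/2$ must occur by time $\sigma_r$, and we combine \eqref{levy} with the bound on $\E^\e_z\sigma_r$. Summing over dyadic $t$ gives, for $0<\kappa<s/2$,
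\begin{equation}\label{mom}
\E^\e_z[V_\e(\rho)(\rho\wedge1)^\kappa]+\E^\e_z\sigma_r\le C_\kappa r^\kappa V_\e(|z|).
\end{equation}
Since $V_\e(\rho)$ is integrable, optional stopping and the Markov property give
\begin{equation}\label{stop}
V_\e(z_1)=\E^\e_z[V_\e(Z^1_{\sigma_r})],\qquad|w_\e(z)-\E^\e_z[w_\e(\hat Z_{\sigma_r})]|\le Cr^{\kappa_1}V_\e(|z|).
\end{equation}
On $O_r^c$, we have $\sigma_r=T_r$ and $\hat Z_{\sigma_r}=Z_{\sigma_r}$. The next lemma says that $O_r$ contributes little.

\begin{lemma}\label{thin}
It holds that
\[
\E^\e_z\big[|w_\e(\hat Z_{\sigma_r})|+V_\e(Z^1_{\sigma_r});O_r\big]\le Cr^{\kappa_1}V_\e(|z|)+CV_\e(0)\PP^\e_z(Z_\sigma\in\Sigma).
\]
\end{lemma}

\begin{proof}
On $O_r$, $\sigma_r=\sigma$. If $Z_\sigma\notin\Sigma$, then $Z^1_\sigma<0$ and $\hat Z_\sigma\in\pD$. By \eqref{wb} and \eqref{pot}, the integrand is then at most $C(\rho\wedge1)^{s(1+\gamma)}\le C(\rho\wedge1)^{\kappa_1}V_\e(\rho)$. If $Z_\sigma\in\Sigma$, both $Z^1_\sigma$ and $\delta(\hat Z_\sigma)$ are at most $C\rho(\rho\wedge1)^\gamma$ by \eqref{geo}. By \eqref{pot}, this adds at most $CV_\e(0)+C(\rho\wedge1)^{\kappa_1}V_\e(\rho)$. We conclude with \eqref{mom}.
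\end{proof}

Expansions of the following kind are known for the fractional Laplacian with exterior data \cite{RS}. Here the cut jumps change the operator.

\begin{proposition}\label{exp}
There are $\kappa\in(0,\kappa_1]$ and a number $\ell(x)$, with $|\ell(x)|\le C$, such that
\[
|w_0(z)-\ell(x)z_1^s|\le C|z|^{s+\kappa}\qquad\text{for all }z\in\Omega^-.
\]
\end{proposition}

\begin{proof}
By \eqref{wb} and \eqref{geo}, $|w_0(y)|\le Cy_1^s$ on $\Omega^-$. For $r\le1$, let
\[
h_r(y)=\E_y\big[(w_0\1_{\Omega^-})(Z_{T_r});T_r<\tilde\tau\big].
\]
Then $|h_r|\le C(y_1)_+^s$ by \eqref{half}. For $z\in\Omega^-\cap B_r$, we have $h_r(z)=\E_z[h_r(Z_{\sigma_r})]$, and $h_r(Z_{\sigma_r})=w_0(\hat Z_{\sigma_r})$ on $O_r^c$. Hence \eqref{stop} and Lemma \ref{thin} give $|w_0(z)-h_r(z)|\le Cr^{\kappa_1}|z|^s$. We apply \eqref{bhp} to $h_r+C(y_1)_+^s\geq0$, and find $\ell_r$, with $|\ell_r|\le C$, such that
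\[
|w_0(z)-\ell_rz_1^s|\le C\big(r^{\kappa_1}+(|z|/r)^{\kappa_0}\big)|z|^s\qquad\text{on }\Omega^-\cap B_{r/2}.
\]
Letting $z\to0$ along $\be$, we get $|\ell_r-\ell_{r'}|\le C(r\vee r')^{\kappa_1}$. So $\ell_r$ has a limit $\ell(x)$, and it remains to choose $r=|z|^{1/2}$.
\end{proof}

\begin{corollary}\label{Nex}
Let $\beta\in(0,s]$ and $u=\cH g+\cG f$, with $\|g\|_{\beta(1+\gamma)}+\|f\|\le1$. Then $\cN_\beta u$ exists and is continuous. Moreover $\|\cN_\beta u\|\le C$ and $\|\cN^b_\beta u-\cN_\beta u\|\le Cb^{\kappa'}$ for some $\kappa'>0$.
\end{corollary}

\begin{proof}
For $\beta=s$, this is Proposition \ref{exp}, and $\cN_su=\ell$. For $\beta<s$, \eqref{hol2} gives $|J_ru|\le C(r\wedge1)^\theta$ with some $\theta>\beta$. In both cases, $\cN_\beta^bu$ is continuous.
\end{proof}

\begin{proposition}\label{dexp}
Let $0<\e_k\to0$ and $x_k\in\pD$. In a frame at $x_k$, let $z_k\in\Omega^-$ tend to $0$. Then
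\[
u_{\e_k}(z_k)-g(x_k)=\cN_su_0(x_k)\,V_{\e_k}(z_{k,1})+o(V_{\e_k}(|z_k|)).
\]
\end{proposition}

\begin{proof}
We drop the index $k$ and first show that $V_\e(0)\PP^\e_z(Z_\sigma\in\Sigma)=o(V_\e(|z|))$. If $|z|/a_\e\to\infty$, then $V_\e(0)=o(V_\e(|z|))$. Up to extraction, the other case is $z/a_\e\to\bar z\in\overline\HH$. Almost surely, the walk with steps $\xi$ issued from $\bar z$ avoids $\partial\HH$ at all positive times, and it enters $\{y_1<0\}$ after finitely many steps. Since $\Sigma/a_\e$ shrinks locally to $\partial\HH$, we get $\PP^\e_z(Z_\sigma\in\Sigma)\to0$.

Now fix $r$ and let $\ell=\cN_su_0(x)$. By \eqref{stop} and Lemma \ref{thin},
\[
|w_\e(z)-\ell V_\e(z_1)|\le\E^\e_z\big[|w_\e(Z_{\sigma_r})-\ell V_\e(Z^1_{\sigma_r})|;O_r^c\big]+(Cr^{\kappa_1}+o(1))V_\e(|z|).
\]
By Lemma \ref{stab} and Proposition \ref{exp}, the integrand is at most
\[
o(1)+C(\rho\wedge1)^{s+\kappa}\le o(1)+CV_\e(\rho)(\rho\wedge1)^{\kappa/2},
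\]
where $o(1)$ is deterministic. Moreover $\PP^\e_z(O_r^c)\le CV_\e(|z|)/V_\e(r)$. By \eqref{mom}, the upper limit of $|w_\e(z)-\ell V_\e(z_1)|/V_\e(|z|)$ is at most $Cr^{\kappa/2}$. We let $r\to0$.
\end{proof}

We end this section with a Hopf lemma for
\[
\phi_\lambda(y)=\E_y[1-e^{-\lambda\tau}]=\cG[\lambda(1-\phi_\lambda)](y).
\]

\begin{lemma}\label{hopf}
(a) For $\lambda>0$ and $\beta\in(0,s]$, $\inf_{\pD}\cN_\beta\phi_\lambda>0$.

(b) As $\lambda\to\infty$, $\inf_{\pD}\cN_s\phi_\lambda\to\infty$. Also $\inf_{\pD}\int J_r\phi_\lambda\,\nu(dr)\to\infty$ for any measure $\nu$ on $(0,\infty]$ giving infinite mass to every interval $(0,\eta)$.
\end{lemma}

\begin{proof}
In any frame, $J_r\phi_\lambda(x)\ge\E[\phi^-_\lambda(r\Theta)]$, where $\phi_\lambda^-(y)=\E_y[1-e^{-\lambda\sigma}]$. This function does not depend on $x$. On $\Omega^-$, it is positive and increases to $1$ with $\lambda$. Since $\PP(r\Theta\in\Omega^-)\to1$ as $r\to0$, we get (a) for $\beta<s$ and the second part of (b).

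Let now $z=t\be$ with $t<r$, and $\Gamma=\{|y|\le Lr,\ y_1\ge r/L\}$. Given $L>1$, for all small $r$, the $r/(2L)$-neighbourhood of $\Gamma$ lies in $\Omega^-$. Consider the identity $t^s=\E_z[(Z^1_{\sigma_r})_+^s]$. The event $O_r$ contributes at most $Cr^{\kappa_1}t^s$, by Lemma \ref{thin}. The event $O_r^c\cap\{Z_{\sigma_r}\notin\Gamma\}$ contributes at most $CL^{-s}t^s$, by \eqref{tail}. So for a large fixed $L$ and all small $r$, $\PP_z(Z_{\sigma_r}\in\Gamma)\ge c(t/r)^s$.

For $\lambda=r^{-\alpha}$, scaling shows that $\phi_\lambda\ge c$ on $\Gamma$. The Markov property gives $\phi_\lambda(z)\ge c(t/r)^s$, that is, $\cN_s\phi_\lambda\ge c\lambda^{1/2}$ for large $\lambda$. Finally, $\phi_\lambda\ge(\lambda/\lambda')\phi_{\lambda'}$ for $\lambda\le\lambda'$, by concavity.
\end{proof}

\section{The Neumann problem}\label{s:neu}

We fix $\beta\in(0,s]$ and write $\cN^b$, $\cN$ for $\cN_\beta^b$, $\cN_\beta$.

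\subsection{The half-space}

Let $\varphi$ be a bounded continuous function on $\partial\HH\simeq\R^n$. Let $\bar\varphi(r)$ be its mean on the sphere of radius $r$, minus $\varphi(0)$, and let
\[
\Delta^b\varphi=\int_b^\infty\bar\varphi(r)r^{-1-\beta}dr .
\]
Thus $\Delta^0\varphi$ is a negative multiple of $(-\Delta)^{\beta/2}\varphi(0)$. Let $\tilde Y$ be the point $Y$ for the domain $\HH$. Set $\tilde\varphi(y)=\E_y[\varphi(\tilde Y)]$, and let $\tilde\cN^b\varphi$ be $\cN^b\tilde\varphi(0)$, computed in $\HH$.

\begin{lemma}\label{flat}
We have $|\tilde\cN^b\varphi|\le C[\varphi]_\beta+C\sup_{b'>0}|\Delta^{b'}\varphi|$. There is $c_\beta>0$ such that $\tilde\cN^b\varphi\to c_\beta\Delta^0\varphi$ as $b\to0$, whenever $\varphi\in C^\theta$ with $\theta>\beta$.
\end{lemma}

\begin{proof}
Let $\Xi$ have the law of $\tilde Y$ under $\PP_{\be}$, and be independent of $\Theta$. It is isotropic, $\PP(|\Xi|>r)\le Cr^{-s}$, and $\tilde\varphi(y)=\E[\varphi(y'+y_1\Xi)]$. If $\beta<s$, put $\varrho=|\Theta'+\Theta_1\Xi|$. Then $\tilde\cN^b\varphi=\E[\varrho^\beta\Delta^{b\varrho}\varphi]$, and both claims follow with $c_\beta=\E\varrho^\beta$.

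Let $\beta=s$. For $r\le1/2$, set $h_r(y)=\PP_y(|\tilde Y|>1,T_r<\tilde\tau)\le C|y|^s$. If $|\tilde Y|>1$ and $\tilde\tau\le T_r$, the last jump has size at least $1/2$. By Lemma \ref{exit},
\[
0\le\PP_{t\be}(|\tilde Y|>1)-h_r(t\be)\le Ct^sr^s\qquad\text{for }t<r/2.
\]
By \eqref{bhp}, $|t^{-s}h_r(t\be)-\ell_r|\le C(t/r)^{\kappa_0}$, where $\ell_r>0$ increases as $r$ decreases. Arguing as in Proposition \ref{exp}, we get $t^{-s}\PP(|\Xi|>1/t)=c+O(t^{\kappa'})$ for some $c>0$ and $\kappa'\in(0,1)$.

Hence the decreasing quantile function $q$ of $|\Xi|$ satisfies $|q(t)-(c/t)^{1/s}|\le Ct^{(\kappa'-1)/s}$ on $(0,1)$. We write
\[
\tilde\cN^b\varphi=b^{-s}\int_0^1\bar\varphi(bq(t))dt=cs\,\Delta^{bc^{1/s}}\varphi+\int_0^1b^{-s}\big[\bar\varphi(bq(t))-\bar\varphi(b(c/t)^{1/s})\big]dt.
\]
The last integrand is at most $C[\varphi]_st^{\kappa'-1}$ in absolute value. It tends to $0$ with $b$ if $\varphi\in C^\theta$, $\theta>s$.
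\end{proof}

\subsection{Comparison with the tangent half-space}

In a frame at $x$, let $\Phi(p)=(\psi(p),p)$. For a function $g$ on $\pD$, set $g_x=\chi\cdot(g\circ\Phi)$. Here $\chi$ is a fixed smooth function on $\R^n$, equal to $1$ on $\{|p|\le r_0/2\}$ and supported in $\{|p|<r_0\}$.

\begin{proposition}\label{freeze}
There is $\theta\in(0,\beta)$ such that $|\cN^b\cH g(x)-\tilde\cN^bg_x|\le C\|g\|_\theta$ for all $g\in C^\theta(\pD)$ and all small $b$, in every frame.
\end{proposition}

\begin{proof}
Choose $\theta<\beta<\theta^+:=\theta(1+\gamma/4)$, with $\theta^+<s$ if $\beta<s$. Assume that $\|g\|_\theta\le1$. Let $u=\cH g$ and $\tilde u(y)=\E_y[g_x(\tilde Y)]$.

\step1 We show that $|u(z)-\tilde u(z)|\le C|z|^{s\wedge\theta^+}$ on $\Omega^-$.

Let $P=\Lambda(Z_{\sigma-},\Delta Z_\sigma)$, and define $\tilde P$ in the same way with $\HH$ in place of $D$. By the Markov property, $u(z)-\tilde u(z)=\E_z[u(P)-\tilde u(\tilde P)]$. Both points lie on $[Z_{\sigma-},Z_\sigma]$, and both belong to $\Sigma$ by \eqref{geo}.

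Let $\rho=\sup_{t\le\sigma}|Z_t|$. The event $\{\rho\ge r_0/4\}$ has probability at most $C|z|^s$. For dyadic $t\in(|z|,r_0/2]$, the event $\Gamma_t=\{t/2\le\rho<t\}$ has probability at most $C(|z|/t)^s$. On $\Gamma_t$, we apply \eqref{hol2} in $D$ at $\Phi(P')$, and in $\HH$ at $(0,\tilde P')$. This gives
\[
|u(P)-\tilde u(\tilde P)|\le C(t^{1+\gamma}+|P-\tilde P|)^\theta\le Ct^\theta .
\]
Suppose moreover that $|P-\tilde P|>t^{1+\gamma/4}$. Then $h=\Delta Z_\sigma$ is long and almost tangential:
\[
|h|>t^{1+\gamma/4},\qquad\frac{|h_1|}{|h|}=\frac{|P_1-\tilde P_1|}{|P-\tilde P|}\le2Kt^{3\gamma/4}.
\]
The $j_0$-measure of such $h$ is at most $Ct^{3\gamma/4-\alpha(1+\gamma/4)}\le Ct^{\gamma/4-\alpha}$, because $\alpha<2$. By the compensation formula, such a jump occurs by time $T_t\wedge\sigma$ with probability at most
\[
Ct^{\gamma/4-\alpha}\E_z[T_t\wedge\sigma]\le C(|z|/t)^st^{\gamma/4}.
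\]
So $\Gamma_t$ contributes at most $C(|z|/t)^s(t^{\theta^+}+t^{\theta+\gamma/4})\le C(|z|/t)^st^{\theta^+}$. We sum over $t$.

\step2 If $\beta=s$, we take $z=b\be$ in Step 1. Let $\beta<s$. If $r\Theta\in\Omega^-$, the flight is not cut and Step 1 applies. The opposite event has probability at most $Cr^\gamma$. On it, $u(\Lambda(0,r\Theta))$ and $\tilde u(r\Theta)$ are both within $Cr^\theta$ of $g(x)$, by \eqref{hol2}. Hence the operators $J_r$ in $D$ and in $\HH$ give values that differ by at most $C(r\wedge1)^{\theta^+}$. This is integrable against $r^{-1-\beta}dr$.
\end{proof}

\subsection{Single layer potentials}

For $h\in C(\pD)$ and for $\varphi$ bounded with compact support in $\R^n$, let
\[
\cS h(x)=\int_{\pD}|x-w|^{\beta-n}h(w)\,dw,\qquad I\varphi(p)=\int_{\R^n}|p-q|^{\beta-n}\varphi(q)\,dq,
\]
where $dw$ is the surface measure. In a frame at $x$, set
\[
h^x=(h\circ\Phi)\1_{\{|p|<r_0\}},\qquad\cR_xh=(\cS h)_x-Ih^x .
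\]

\begin{lemma}\label{layer}
(a) $\|\cS h\|_\beta+\|Ih^x\|_\beta\le C\|h\|$ and $|\cR_xh(p)-\cR_xh(0)|\le C\|h\|(|p|\wedge1)^{\beta+\gamma}$.

(b) $|\Delta^bIh^x|\le C\|h\|$ for all $b>0$.

(c) If $h$ is Lipschitz, then $\cS h\in C^{\beta+\gamma}(\pD)$ and $\Delta^0Ih^x=-c'_\beta h(x)$, where $c'_\beta>0$.
\end{lemma}

\begin{proof}
(a) For the first bound, split the integral defining $\cS h(x)-\cS h(x')$ at $|w-x|=2|x-x'|$ and use that $\beta<1$. The same works for $I$.

For the second one, we may assume that $|p|\le r_0/4$. The part of $\pD$ outside the cylinder contributes a Lipschitz function of $p$. The rest is $\int k(p,q)h^x(q)dq$, where
\[
k(p,q)=|p-q|^{\beta-n}\Big[(1+m^2)^{\frac{\beta-n}2}\sqrt{1+|\nabla\psi(q)|^2}-1\Big],\qquad m=\frac{\psi(p)-\psi(q)}{|p-q|}.
\]
Since $|m|+|p-q||\nabla_pm|\le C(|p|+|q|)^\gamma$, we have
\[
|k|+|p-q||\nabla_pk|\le C(|p|+|q|)^\gamma|p-q|^{\beta-n}.
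\]
We split at $|q|=2|p|$ and use that $\beta+\gamma<1$. This gives $\int|k(p,q)-k(0,q)|dq\le C|p|^{\beta+\gamma}$.

(b) This is a standard fact on hypersingular integrals \cite{Sa}. We start from the inversion formula $\Delta^0I\varphi=-c'_\beta\varphi(0)$ for $\varphi\in C_c^\infty(\R^n)$, see \cite{La}. Let $v=Ih^x$ and $v_b=v*\eta_b=I(h^x*\eta_b)$, where $\eta_b$ is a mollifier at scale $b$. By (a), $\|v-v_b\|\le Cb^\beta\|h\|$ and $\|\nabla v_b\|\le Cb^{\beta-1}\|h\|$. Hence $|\Delta^bv-\Delta^0v_b|\le C\|h\|$. Finally, $\Delta^0v_b=-c'_\beta\,h^x*\eta_b(0)$.

(c) Now $v$ is Lipschitz near $0$, uniformly in the frame. Together with (a), this shows that $\cS h\in C^{\beta+\gamma}$. By dominated convergence, $\Delta^0v=\lim_{b\to0}\Delta^0v_b=-c'_\beta h(x)$.
\end{proof}

\begin{proposition}\label{neu}
(a) For $\lambda>0$ and $f\in C(\cD)$, there is a unique $u\in\Dom_\beta$ such that $\lambda u-\cL u=f$. If $f\le0$, then $u\le0$.

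(b) For $u\in\Dom_\beta$ and $\eta>0$, there is a Lipschitz function $g$ on $\pD$ such that $u'=\cH g-\cG\cL u$ satisfies $\|u'-u\|+\|\cN u'\|\le\eta$.
\end{proposition}

\begin{proof}
\step1 We prove the maximum principle, which implies uniqueness. Let $u=\cU_\lambda[f,g]$ with $f\le0$ and $\cN u=0$. Suppose that $m=\max g=g(x)$ is positive. Then $u\le m(1-\phi_\lambda)$, with equality at $x$. Hence $\cN u(x)\le-m\cN\phi_\lambda(x)<0$ by Lemma \ref{hopf}, which is absurd. So $g\le0$ and $u\le0$.

\step2 The operators $\cN^b\cH\cS$ are bounded on $C(\pD)$, uniformly in $b$, by Proposition \ref{freeze} and Lemmas \ref{flat} and \ref{layer}. They converge on Lipschitz functions, by Lemma \ref{layer}(c) and Corollary \ref{Nex}. So they converge strongly to a bounded operator $\cN\cH\cS$. Since $\cU_\lambda[0,g]=\cH g-\lambda\cG\cU_\lambda[0,g]$, the formula
\[
\cT h=\cN\cU_\lambda[0,\cS h]
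\]
also defines a bounded operator on $C(\pD)$. With $c=c_\beta c'_\beta>0$ and $\theta$ from Proposition \ref{freeze}, the same results give
\begin{equation}\label{fred}
|\cT h(x)+ch(x)|\le C\|\cS h\|_\theta+C|\Delta^0\cR_xh|.
\end{equation}
This holds first for Lipschitz $h$, then for all $h\in C(\pD)$ by density.

\step3 We show that $\cT+c\,\mathrm{Id}$ is compact. It suffices that $\|\cT h_k+ch_k\|\to0$ whenever $(h_k)\subset C(\pD)$ tends to $0$ weakly-$*$ in $L^\infty(\pD)$.

The functions $\cS h_k$ tend to $0$ pointwise and are bounded in $C^\beta$, so $\|\cS h_k\|_\theta\to0$. Next, $Ih^x(p)$ is the integral of $h$ against a kernel on $\pD$. As the frame and $p$ vary, these kernels form a relatively compact subset of $L^1(\pD)$: they are uniformly integrable, and converge a.e. along subsequences. So $\|Ih_k^x\|\to0$ uniformly in the frame, whence $\eta_k:=\sup\|\cR_xh_k\|\to0$. By Lemma \ref{layer}(a),
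\[
|\Delta^0\cR_xh_k|\le C\int_0^\infty(r^{\beta+\gamma}\wedge\eta_k)r^{-1-\beta}dr\to0 .
\]
We conclude with \eqref{fred}.

\step4 If $\cT h=0$, then $\cS h=0$ by Step 1. The measure $h\,dw$ then has zero energy for the Riesz kernel $|x|^{(\beta+1)-d}$, where $0<\beta+1<d$. This kernel is strictly positive definite \cite[Theorem 1.15]{La}, so $h=0$. By the Fredholm alternative, $\cT$ is invertible. Let $h$ solve $\cT h=-\cN\cU_\lambda[f,0]$, which makes sense by Corollary \ref{Nex}. Then $u=\cU_\lambda[f,\cS h]$ is the solution required in (a).

\step5 By (a), any $u\in\Dom_\beta$ has boundary values $\cS h$ for some $h\in C(\pD)$. Approximate $h$ uniformly by a Lipschitz function $h'$. Then approximate $\cS h'\in C^{\beta+\gamma}$, in the norm of $C^{\beta(1+\gamma)}$, by a Lipschitz function $g$. Step 2 and Corollary \ref{Nex} show that $\|\cH(g-\cS h)\|+\|\cN\cH(g-\cS h)\|$ can be made arbitrarily small. This proves (b).
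\end{proof}

\section{Convergence of the scattering process}\label{s:cv}

\subsection{Limits of the boundary operator}

For $r>0$, define a probability measure on $[0,\infty]$ by
\[
\Pi_r(\varphi)=\frac{\E[\varphi(|W|/r)V(|W|\wedge r)]}{M_V(r)},\qquad M_V(r)=\E[V(|W|\wedge r)].
\]
Since $V\sim c\bar F^{-1/2}$, the ratio $M_V/M$ has a positive finite limit. Let $\fL$ be the compact set of limit points of $\Pi_r$ as $r\to\infty$. We write each $\pi\in\fL$ as
\[
\pi=c_\pi\delta_0+(r\wedge1)^s\mu(dr),
\]
with $\mu$ a measure on $(0,\infty]$. Let $\nu$ be the image of $\mu\otimes\mathrm{Exp}(1)$ under multiplication.

Set $q_b(r)=((r\wedge b)/(r\wedge1))^s$, with $q_b(0)=1$. Suppose that $\Pi_{r_k}\to\pi$ and $b_k\to b\in(0,\infty)$. By regular variation of $V$,
\begin{equation}\label{dil}
\frac{M(b_kr_k)}{M(r_k)}\to\pi(q_b),\qquad\Pi_{b_kr_k}\to\pi^b,\quad\text{where }\pi^b(\varphi)=\frac{\pi(q_b\,\varphi(\cdot/b))}{\pi(q_b)}.
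\end{equation}
Note that $\pi(q_b)=c_\pi+s\int_0^bt^{s-1}\mu((t,\infty])dt$. So if $M$ is regularly varying with index $s-\beta$, then $\fL$ has a single element, given by
\begin{equation}\label{pib}
c_\pi=1,\ \nu=0\quad\text{if }\beta=s,\qquad c_\pi=0,\ \nu(dr)=cr^{-1-\beta}dr\quad\text{if }\beta\in(0,s).
\end{equation}

Let $\pi_\e=\Pi_{1/a_\e}$ and $m_\e=\E[V_\e(a_\e|W|\wedge1)]$. Then $m_\e\to0$ and $m_\e\ge V_\e(0)\ge c\e^{1/2}$. The discrete boundary operator is
\[
\cN_\e u(x)=m_\e^{-1}\E[J_{a_\e E|W|}u(x)].
\]
The functions $\chi_\e(r)=\E[V_\e(rE\Theta_1)]/V_\e(r)$ lie in $[1/C,C]$ by subadditivity. We call a sequence $\e\to0$ \emph{good} if $\pi_\e$ and $\chi_\e\pi_\e$ converge weakly along it. We then denote by $\pi$ the first limit, and by $c'$ the mass at $0$ of the second. Thus $c'>0$ if and only if $c_\pi>0$.

Every sequence has a good subsequence. Every $\pi\in\fL$ arises from a good sequence: given $r_k\to\infty$, there are $\e_k$ with $a_{\e_k}r_k\to1$, and \eqref{dil} applies.

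\begin{proposition}\label{Ncv}
Let $g$ be Lipschitz, $f\in C(\cD)$ and $u_\e=\cH_\e g+\cG_\e f$. Then $\|\cN_\e u_\e\|\le C(\|g\|_1+\|f\|)$. Along a good sequence, uniformly on $\pD$,
\[
\cN_\e u_\e\to\cN_\pi u_0:=c'\cN_su_0+\int J_ru_0\,\nu(dr).
\]
\end{proposition}

\begin{proof}
We have $\cN_\e u_\e(x)=\int\Psi_\e(x,r)\pi_\e(dr)$, where $\Psi_\e(x,r)=\E[J_{rE}u_\e(x)]/V_\e(r\wedge1)$. By \eqref{hol1} and subadditivity,
\begin{equation}\label{dom}
|u_\e(\Lambda(x,rE\Theta_x))-g(x)|\le C(\|g\|_1+\|f\|)(1+E)V_\e(r\wedge1).
\end{equation}
This gives the bound. For $\eta>0$, Lemma \ref{stab} shows that $\Psi_\e\to\Psi_0$ uniformly on $\pD\times[\eta,\infty]$, where $\Psi_0$ is continuous.

Let now $\e_k\to0$, $r_k\to0$ and $x_k\in\pD$. Almost surely, $z_k=r_kE\Theta$ belongs to $\Omega^-$ for large $k$. By Proposition \ref{dexp} and dominated convergence, justified by \eqref{dom},
\[
\Psi_{\e_k}(x_k,r_k)-\chi_{\e_k}(r_k)\cN_su_0(x_k)\to0.
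\]
We split the integral at a point $\eta$ not charged by $\pi$, let $\e\to0$, and then let $\eta\to0$.
\end{proof}

\subsection{The Markov scattering process}

Let $R^\e$ be the process on $\cD$ that jumps at rate $\e^{-1}$, from $y\in D$ to $\Lambda(y,a_\e\xi)$ and from $y\in\pD$ to $\Lambda(y,a_\e E|W|\Theta_y)$. Set
\[
\ell^\e_t=\frac{m_\e}\e\int_0^t\1_{\pD}(R^\e_{t'})dt'.
\]
The mean number of jumps from $\pD$ during $[0,t]$ is $\E\ell^\e_t/m_\e$. Conditioning on the first jump shows that the generator of $R^\e$ maps $u_\e=\cH_\e g+\cG_\e f$ to $-f$ in $D$. Hence
\begin{equation}\label{mart}
u_\e(R^\e_t)+\int_0^t(f\1_D)(R^\e_{t'})dt'-\int_0^t\cN_\e u_\e(R^\e_{t'})d\ell^\e_{t'}\quad\text{is a martingale.}
\end{equation}
Put $f_k=(1-k\delta)_+$, which decreases to $\1_{\pD}$ on $\cD$.

\begin{proposition}\label{tight}
Consider a good sequence such that $c_\pi>0$ or $\mu((0,1))=\infty$. Along this sequence, the following holds.

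(a) $\lim_{t\to0}\limsup_\e\sup_x\E_x[\ell^\e_t+\sup_{t'\le t}|R^\e_{t'}-x|]=0$. Consequently, $R^\e$ is $J_1$-tight for any starting points, and $\sup_x\E_x\ell^\e_t$ is bounded for each $t$.

(b) For each $t$, $\lim_{k\to\infty}\limsup_\e\sup_x\E_x\int_0^tf_k(R^\e_{t'})dt'=0$.

(c) Let $R^\e_0$ be the position of $X^\e$ at its first change of velocity. If $R^\e$ converges in law for $J_1$, then $X^\e$ converges to the same limit for $M_1$.
\end{proposition}

\begin{proof}
(a) We use \eqref{mart} with $g=0$ and $f=\lambda(1-\phi_\lambda)$, so that $u_0=\phi_\lambda$. By Proposition \ref{Ncv},
\[
\Big(\inf_{\pD}\cN_\pi\phi_\lambda\Big)\limsup_\e\sup_x\E_x\ell^\e_t\le1+\lambda t .
\]
We let $t\to0$ and then $\lambda\to\infty$. Lemma \ref{hopf}(b) gives the claim on $\ell^\e$.

Before reaching $\pD$, $R^\e$ is the process $\hat Z$, whose displacement in a short time is uniformly small by \eqref{levy}. Each jump from $\pD$ starts an excursion, which ends at the next visit to $\pD$. By \eqref{hol1}, its maximal distance to its starting point has conditional mean at most $C\E[V_\e(a_\e E|W|\wedge1)]\le Cm_\e$. The excursions started by time $t$ therefore contribute at most $C\E_x\ell^\e_t$ to the mean displacement. The last two assertions follow from the Markov property and Aldous' criterion.

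(b) By \eqref{mart},
\[
\E_x\int_0^tf_k(R^\e_{t'})dt'\le\|\cG_\e f_k\|+\big(\|\cN_\e\cG_\e f_k\|+\e/m_\e\big)\E_x\ell^\e_t .
\]
We have $\e/m_\e\to0$. By Dini's theorem, $\|\cG f_k\|\to0$. The convergence in Corollary \ref{Nex} is uniform in $k$, so $\|\cN_s\cG f_k\|\to0$. Since $|J_r\cG f_k|\le C(r\wedge1)^s\wedge\|\cG f_k\|$, we also get $\|\cN_\pi\cG f_k\|\to0$. We conclude with Proposition \ref{Ncv}.

(c) Let $S_i$ be the time of the $i$-th change of velocity, $S_0=0$ and $x_i=X^\e_{S_i}$. We can realize $R^\e_t$ as $x_{1+N_t}$, with $N$ an independent Poisson process of rate $\e^{-1}$. There are i.i.d. $\mathrm{Exp}(1)$ variables $E_i$ such that $S_i-S_{i-1}\le\e E_i$, with equality unless $x_i\in\pD$.

By (a), the number of $i\le t/\e$ with $x_i\in\pD$ is $O(1/m_\e)=O(\e^{-1/2})$ in probability. Also $\max_{i\le t/\e}E_i=O(\log(1/\e))$ in probability. Hence $\max_{i\le t/\e}|S_i-\e i|\to0$ in probability.

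Consider the path equal to $x_1$ on $[0,S_2)$ and to $x_i$ on $[S_i,S_{i+1})$ for $i\geq2$. It is a time change of $R^\e$, by a homeomorphism tending to the identity. So it has the same $J_1$-limit. On $[0,S_1]$, it differs from $X^\e$ by at most $a_\e E_1|v|$. After $S_1$, its completed graph and that of $X^\e$ have parametrizations with the same spatial component, and with time components differing by at most the mesh of $(S_i)$. Their $M_1$-distance thus tends to $0$ in probability.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{gen} and of Theorem \ref{main}(i)]
Fix $\beta\in(0,s]$ and suppose that $M$ is regularly varying with index $s-\beta$. Pareto laws provide such an example for every $\beta$. Along any good sequence, \eqref{pib} shows that Proposition \ref{tight} applies and that $\cN_\pi$ is a constant multiple of $\cN_\beta$. Let $Q$ be a limit point of the laws of $R^\e$, with $R^\e_0\to x$, and let $X$ be the canonical process.

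\step1 We show that $Q$ solves the martingale problem for $(\cL,\Dom_\beta)$. Let $u\in\Dom_\beta$ and $\eta>0$. Take $g$ from Proposition \ref{neu}(b), and $u_\e=\cH_\e g-\cG_\e\cL u$. By Lemma \ref{stab} and Proposition \ref{Ncv},
\[
\limsup_\e\big(\|u_\e-u\|+\|\cN_\e u_\e\|\big)\le C\eta .
\]
Recall that $\E\ell^\e_t$ is bounded and that $\E\int_0^t\1_{\pD}(R^\e_{t'})dt'\to0$. By \eqref{mart}, $u(R^\e_t)-\int_0^t\cL u(R^\e_{t'})dt'$ differs from a martingale by at most $C_t\eta+o(1)$ in $L^1$. We let $\e\to0$, then $\eta\to0$.

\step2 By Proposition \ref{neu}(a), $\lambda-\cL$ is a bijection from $\Dom_\beta$ onto $C(\cD)$. Its inverse is positive, and $\lambda(\lambda-\cL)^{-1}1=1$. By Step 1,
\[
\lambda(\lambda-\cL)^{-1}f(x)=\E_Q\int_0^\infty\lambda e^{-\lambda t}f(X_t)dt .
\]
We use the same good sequence for all $x$. Proposition \ref{tight}(a) then shows that the right side tends to $f(x)$ as $\lambda\to\infty$, uniformly in $x$. So $\Dom_\beta$ is dense. By the Hille--Yosida theorem, $(\cL,\Dom_\beta)$ generates a conservative Feller semigroup. Its martingale problem is therefore well-posed \cite[Theorem 4.4.1]{EK}.

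\step3 Hence every limit point $Q$ equals $\QQ^\beta_x$. By Proposition \ref{tight}(b), this law spends no time on $\pD$. The position of $X^\e$ at its first change of velocity tends to $x$. Proposition \ref{tight}(c) thus gives $X^\e\to\QQ^\beta_x$ along every good sequence, and so as $\e\to0$.
\end{proof}

\section{Necessity of the condition}\label{s:nec}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Assume that $X^\e$ converges for $M_1$ to some law $Q$. Fix $c_0>0$ with $\PP(\Theta_1>c_0)>0$, and $r_1>0$ with $Kr_1^\gamma<c_0$. A flight from $\pD$ with $\Theta_1\ge c_0$ cannot be cut before it has covered a distance $r_1$.

\step1 We show that $\delta_\infty\notin\fL$. Otherwise, take a good sequence with $\pi=\delta_\infty$. Then $\cN_\pi\cG1=J_\infty\cG1=0$. By Wald's identity and Proposition \ref{Ncv}, an excursion of $X^\e$ from $\pD$ has conditional mean duration at most
\[
\e+m_\e\|\cN_\e\cG_\e1\|=o(m_\e).
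\]
So for any $A$, the first $\lfloor A/m_\e\rfloor$ excursions take a total time tending to $0$ in probability. They begin at a time whose mean is bounded, by \eqref{hol1}.

On the other hand, $\PP(a_\e|W|>1)=m_\e\pi_\e((1,\infty])\sim m_\e$. Each excursion thus begins, with conditional probability at least $cm_\e$, by a straight flight of length at least $r_1$. Hence there is $T$ such that, for every large $A$ and all small $\e$, with probability at least $1/2$, $X^\e$ makes at least $cA/2$ such flights during $[0,T]$.

Along an $M_1$-convergent sequence of paths, one can choose equicontinuous parametric representations. So on an $M_1$-compact set, the number of disjoint subintervals of $[0,T]$ over which the path moves by at least $r_1$ is bounded. This contradicts the tightness of $X^\e$.

\step2 By \eqref{dil}, $\fL$ is stable under $\pi\mapsto\pi^b$. From the formula for $\pi^b$, we read the following.
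\begin{itemize}
\item If $\pi(\{\infty\})>0$, then $\pi^b\to\delta_\infty$ as $b\to\infty$.
\item If $c_\pi=0$ and $\mu$ is finite, then $\pi^b\to\delta_\infty$ as $b\to0$.
\item If $c_\pi>0$, then $\pi^b\to\delta_0$ as $b\to0$.
\end{itemize}
Since $\fL$ is closed, Step 1 excludes the first two cases. So Proposition \ref{tight} applies along every good sequence. By its points (a) and (c), $R^\e\to Q$ for $J_1$.

\step3 We show that $Q$ determines $\mu$ up to a positive factor, for every $\pi\in\fL$.

By \eqref{mart} with $u_\e=\cG_\e1$, we have $T\le C+(C+\e/m_\e)\E\ell^\e_T$. So we can fix $T$, not depending on $\pi$, such that $\E\ell^\e_T\ge1$ for small $\e$. Let $\vartheta(t)=1\wedge(T+1-t)_+$. We take a good sequence for $\pi$ along which $\E\int\vartheta\,d\ell^\e\to L\in(0,\infty)$.

Extend $\bn$ continuously to $\cD$. Fix a continuous function $\omega\ge0$, vanishing on $(-\infty,c_0]$, with $\E[\omega(\Theta_1)]=1$. For $\varphi\in C_c((0,r_1))$, $\varphi\geq0$, consider
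\[
H_k(X)=\sum_t\vartheta(t)f_k(X_{t-})\,\varphi(|\Delta X_t|)\,\omega\big(\bn_{X_{t-}}\cdot\Delta X_t/|\Delta X_t|\big).
\]
This functional is $J_1$-continuous. The mean of $H_k(R^\e)$ is bounded uniformly in $\e$ and in the starting point, by the compensation formula and Proposition \ref{tight}(a). The Markov property then bounds its second moment. So $\E[H_k(R^\e)]\to\E_Q[H_k]$.

The jumps from $D$ contribute at most $C_\varphi\E\int_0^{T+1}f_k(R^\e_t)dt$ to this mean. By the choice of $r_1$, the jumps from $\pD$ contribute exactly
\[
m_\e^{-1}\E[\varphi(a_\e E|W|)]\ \E\int\vartheta\,d\ell^\e .
\]
The first factor equals $\int\E[\varphi(rE)]V_\e(r\wedge1)^{-1}\pi_\e(dr)$. It tends to $\nu(\varphi)$, since $\E[\varphi(rE)]$ vanishes exponentially as $r\to0$. By Proposition \ref{tight}(b),
\[
L\,\nu(\varphi)=\lim_{k\to\infty}\E_Q[H_k].
\]
So $Q$ determines $L\nu$ on $(0,r_1)$. The density of $\nu$ is the Laplace transform $r\mapsto\int t^{-1}e^{-r/t}\mu(dt)$, and $\mu(\{\infty\})=0$. Hence $Q$ determines $L\mu$.

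\step4 If this measure is zero, then $\fL=\{\delta_0\}$. Otherwise $\delta_0\notin\fL$, so $c_\pi=0$ for all $\pi\in\fL$ by Step 2. The elements of $\fL$ are then proportional probability measures, hence equal.

In both cases, $\Pi_r$ converges to some $\pi$ with $\pi(\{\infty\})=0$. By \eqref{dil}, $M(br)/M(r)\to\pi(q_b)$ for every $b>0$. So $M$ is regularly varying, and its index $\iota$ satisfies $b^\iota=\pi(q_b)$. We have $\iota\ge0$ since $M$ is nondecreasing. We have $\iota<s$ since $b^{-s}\pi(q_b)\to\pi(\{\infty\})=0$ as $b\to\infty$.
\end{proof}

\section{The stochastic differential equation}\label{s:sde}

\begin{proof}[Proof of Theorem \ref{sde}]
\step1 For existence, let $\bar F(r)=1\wedge r^{-\alpha}$, let $|W|$ have the law of $|U|$, and let $\Theta$ be uniform. Then $R^\e\to\QQ_x^s$. With $a_\e$ a suitable multiple of $\e^{1/\alpha}$, the density of $j_\e$ increases to that of $j_0$.

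Let $\varphi\in C^1_b(\R^d)$. Since $\alpha<1$, the generator of $R^\e$ applied to $\varphi$ is bounded on $\cD$, uniformly in $\e$. It converges uniformly on $D$ to $\int[\varphi(\Lambda(y,h))-\varphi(y)]j_0(dh)$, which is bounded on $\cD$ and continuous on $D$. By Proposition \ref{tight}(b), $\QQ^s_x$ solves the martingale problem associated with \eqref{eqsde}. It is therefore the law of a weak solution, by the equivalence of the two formulations \cite{Ku}.

\step2 Let $R$ be any solution, with any initial law. From a stopping time at which $R\in D$ until its next visit to $\pD$, $R$ is a copy of $\hat Z$. Let $\sigma_i$ be stopping times with $R_{\sigma_i}\in D$. Assume that the next visit $\tau_i$ to $\pD$ satisfies $\tau_i\le\sigma_{i+1}$. Then
\begin{equation}\label{count}
\E\sum_{\sigma_i\le t}\cG1(R_{\sigma_i})=\E\sum_{\sigma_i\le t}(\tau_i-\sigma_i)\le t+\|\cG1\|.
\end{equation}
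Moreover $\cG1\ge\phi_1\ge c\delta^s$, by Lemma \ref{hopf}(a). We apply \eqref{count} to the jumps from $\pD$ into $D$ with $|h|>\eta$, and get
\[
\E\Big[\int_0^t\1_{\pD}(R_{t'})dt'\Big]\ \inf_{y\in\pD}\int_{|h|>\eta}\delta(\Lambda(y,h))^sj_0(dh)\le C(t+1).
\]
The infimum tends to infinity as $\eta\to0$, because $s<\alpha$. So $R$ spends no time on $\pD$.

\step3 Let $u\in\Dom_s$ and $\eta>0$, and take $g,u'$ from Proposition \ref{neu}(b). Extend $g$ to a Lipschitz function on $\cD$ and put $w=u'-g$. By Proposition \ref{exp}, applied at the closest boundary point, there is $b>0$ such that $|w|\le C\eta\,\cG1$ on $\{\delta\le b\}$.

For $b'<b/2$, let $\tau_0=0$, let $\sigma_i=\inf\{t\ge\tau_{i-1}:\delta(R_t)>b'\}$, and let $\tau_i$ be the next visit to $\pD$. By \eqref{count}, the mean number of $\sigma_i\le t$ is finite. The increments of $u'(R)-\int\cL u(R)$ over the intervals $(\sigma_i\wedge t,\tau_i\wedge t]$ are centred.

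On the remaining intervals, $\delta(R_{t'-})\le b'$. Their mean total length $A$ tends to $0$ with $b'$, by Step 2. There, $g(R)$ and $\int\cL u(R)$ have mean total variation at most $C_gA$, because $\alpha<1$. Since $w=0$ on $\pD$, the increments of $w(R)$ over these intervals add up to at most
\[
2\sup_{\{\delta\le b'\}}|w|+\sum_{0<\sigma_i\le t}|w(R_{\sigma_i})| .
\]
A term of this sum is at most $C\eta\,\cG1(R_{\sigma_i})$, unless the jump at time $\sigma_i$ exceeds $b/2$. The mean number of these exceptions is at most $C_bA$. We use \eqref{count}, let $b'\to0$ and then $\eta\to0$. We obtain
\[
\E[u(R_t)]=\E[u(R_0)]+\E\int_0^t\cL u(R_{t'})dt'.
\]
The same applies to $R_{t_0+\cdot}$, conditioned on any event prior to $t_0$. So $R$ solves the martingale problem for $(\cL,\Dom_s)$, and Theorem \ref{gen} identifies its law.
\end{proof}

\end{document}
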